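\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title[Calder\'on's problem with backscatter data]{The Calder\'on problem with backscatter data on a line segment}
\author{Claude}
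\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fractional and the classical Calder\'on problem with source and receiver at the same point. For almost every linear image of a convex polytope in dimension $n\geq3$, we prove that the diagonal of the Dirichlet-to-Neumann kernel on one segment of a generic line through a vertex determines the whole Dirichlet-to-Neumann map. For every $0<s<1$, this gives uniqueness for bounded fractional Schr\"odinger potentials that vanish near the vertex. In the classical case, it gives uniqueness for compactly supported bounded potentials and for Lipschitz conductivities equal to one near the boundary. No smallness, sign or ordering is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with exterior $\Omega_e=\R^n\setminus\overline\Omega$. Fix $0<s<1$ and a real potential $q\in L^\infty(\Omega)$. The fractional Calder\'on problem is posed for
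\begin{equation}\label{eq:main}
\begin{cases}
((-\Delta)^s+q)u=0&\text{in }\Omega,\\
u=f&\text{in }\Omega_e,
\end{cases}
\end{equation}
under the standing condition
\begin{equation}\label{eq:ev}
0\text{ is not a Dirichlet eigenvalue of }(-\Delta)^s+q\text{ in }\Omega.
\end{equation}
Then \eqref{eq:main} is well posed in $H^s(\R^n)$ by \cite[Lemma~2.3]{GSU20}, and its Dirichlet-to-Neumann (DN) map is $\Lambda_qf=(-\Delta)^su|_{\Omega_e}$. The difference $\Lambda_q-\Lambda_0$ has a symmetric real analytic kernel $K_q(x,z)$ on $\Omega_e\times\Omega_e$. The number $K_q(x,x)$ is the response recorded at $x$ to a point input at $x$, and is called the \emph{backscatter datum}. Our question is whether these numbers determine $q$.

Ghosh, Salo and Uhlmann \cite{GSU20} proved that $q$ is determined by $K_q$ on a product of two open sets. For continuous potentials, and for bounded ones if $s\geq1/4$, one input is enough \cite{GRSU20}. Under the same hypotheses, Harrach and Lin \cite{HL26} showed that $K_q$ on $\{x_0\}\times W$ is enough, where $W$ is open and $x_0$ is a single point. In each case the data are Cauchy data of solutions, to which unique continuation applies. On the diagonal the solution changes with the point of observation, so this argument is not available. Analytic continuation does not help, since the diagonal is a proper analytic subset of $\Omega_e\times\Omega_e$.

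The same question arises in the classical Calder\'on problem. For $n\geq3$, the full DN map determines a bounded potential \cite{SU87,NSU88} and a positive scalar Lipschitz conductivity \cite{CR16}. Data on a boundary patch are treated in \cite{AU04} and, for smooth metrics, in \cite{OAI26a}. These results let the source and the receiver move independently. Backscatter data were introduced into impedance tomography by Hanke, Hyv\"onen and Reusswig \cite{HHR09}, who recovered an insulating cavity in the plane from the Neumann version of the data. See \cite{HHR11} for the location of inclusions, \cite{HW12} for three-dimensional obstacles, and \cite{HPS12} for two point electrodes. Liu \cite{Liu26} determines a planar domain from the diagonal of its Green function. We know of no earlier theorem that recovers a general coefficient from backscatter data in either Calder\'on problem.

\para{Main results} Let $\Omega_0\subset\R^n$ be a bounded open convex polytope with a vertex at the origin. We consider $\Omega=A\Omega_0$ for almost every $A\in GL_n(\R)$. This covers, for instance, almost every simplex and almost every parallelepiped.

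\begin{theorem}\label{thm:frac}
Let $n\geq3$ and $0<s<1$. For almost every $A$, the following holds in $\Omega=A\Omega_0$ for almost every unit vector $\omega$ with $\{r\omega:r>0\}\subset\Omega_e$. Let $q_1,q_2\in L^\infty(\Omega)$ satisfy \eqref{eq:ev} and vanish near the origin. If
\[
K_{q_1}(r\omega,r\omega)=K_{q_2}(r\omega,r\omega)
\]
for all $r$ in a nonempty open interval $I\subset(0,\infty)$, then $q_1=q_2$.
\end{theorem}

The exceptional sets of $A$ and $\omega$ do not depend on the potentials, and the segment $I\omega$ may be short and far from the vertex.

For the classical problem we consider
\begin{equation}\label{eq:local}
-\dv(\gamma\nabla u)+qu=0\quad\text{in }\Omega.
\end{equation}
Call $(\gamma,q)$ \emph{admissible} if $\gamma$ is a bounded measurable, symmetric, uniformly positive definite matrix, $q\in L^\infty(\Omega)$ is real, $(\gamma,q)=(\Id,0)$ near $\p\Omega$, and zero is not a Dirichlet eigenvalue. Let $\Lambda_{\gamma,q}:H^{1/2}(\p\Omega)\to H^{-1/2}(\p\Omega)$ be the DN map. If $F$ is a facet, that is, a relatively open face of dimension $n-1$, then $\Lambda_{\gamma,q}-\Lambda_{\Id,0}$ has a real analytic kernel $K_{\gamma,q}$ on $F\times F$.

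\begin{theorem}\label{thm:local}
Let $n\geq3$. For almost every $A$, the following holds in $\Omega=A\Omega_0$ for every facet $F$ with $0\in\overline F$ and almost every unit vector $\omega$ pointing from the origin into $F$. Let $(\gamma_1,q_1)$ and $(\gamma_2,q_2)$ be admissible. If
\[
K_{\gamma_1,q_1}(r\omega,r\omega)=K_{\gamma_2,q_2}(r\omega,r\omega)
\]
for all $r$ in a nonempty open interval $I$ with $I\omega\subset F$, then $\Lambda_{\gamma_1,q_1}=\Lambda_{\gamma_2,q_2}$. In particular,
\begin{enumerate}[\rm(i)]
\item if $\gamma_1=\gamma_2=\Id$, then $q_1=q_2$;
\item if $q_1=q_2=0$ and $\gamma_1,\gamma_2$ are scalar and Lipschitz, then $\gamma_1=\gamma_2$.
\end{enumerate}
\end{theorem}

Here $\omega$ is generic for $(n-2)$-dimensional measure. Thus one point electrode sliding along a segment yields the same information as all boundary measurements. For measurable conductivities nothing more can be expected, since the full DN map does not determine them \cite{OAI26b}.

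Finitely many positions suffice for finitely many unknowns, as in \cite[Corollary~1.3]{HL26}.

\begin{corollary}\label{cor:finite}
Let $\Omega,\omega,I$ be as in Theorem~\ref{thm:frac}, or as in Theorem~\ref{thm:local} with $\gamma=\Id$. Let $V$ be a $d$-dimensional space of bounded potentials with the support condition of that theorem. For almost every $(r_1,\dots,r_{2d+1})\in I^{2d+1}$, the backscatter data at the points $r_j\omega$ distinguish all $q\in V$ for which zero is not a Dirichlet eigenvalue.
\end{corollary}

The method also replaces the open set in \cite{HL26} by a segment.

\begin{corollary}\label{cor:point}
Let $n\geq2$ and $0<s<1$. For almost every $A$ and almost every $\omega$ as in Theorem~\ref{thm:frac}, the following holds. Let $q_1,q_2\in L^\infty(\Omega)$ satisfy \eqref{eq:ev} and vanish near the origin, and suppose that $s\geq1/4$ or $q_1,q_2\in C^0(\overline\Omega)$. If $K_{q_1}(x_0,r\omega)=K_{q_2}(x_0,r\omega)$ for one $x_0\in\Omega_e$ and all $r$ in a nonempty open interval, then $q_1=q_2$.
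\end{corollary}

Some restriction on the geometry is necessary. If $\Omega$ is symmetric about a hyperplane containing the segment, then a potential and its mirror image have the same data. Also, Theorem~\ref{thm:local} fails in every convex polygon. Indeed, a radial conductivity in the disc has constant backscatter data. A two-parameter family of smooth radial conductivities therefore contains two members with equal data, whose DN maps differ by \cite{Nac96}. A conformal map transfers the example to the polygon. We do not settle Theorem~\ref{thm:frac} for $n=2$, nor either theorem for smooth domains or for a prescribed polytope such as the cube. We prove no stability estimate.

The proofs rest on the behavior of solutions at the vertex. They expand there in homogeneous solutions of degrees $\lambda_1\leq\lambda_2\leq\cdots$; see \cite{Kon67} and, for the fractional equation, \cite{DFV24}. Along a ray, the backscatter data then expand in the powers $r^{\lambda_k+\lambda_l}$, up to a fixed power of $r$. The coefficients are multiples of the entries of a symmetric infinite matrix which determines the DN map. If the sums $\lambda_k+\lambda_l$ are distinct for distinct unordered pairs, every entry can be read off. Distinct exponents have been used before to store many measurements in one function, for example in \cite{CY02}, where they are built into the input. Here the vertex supplies them.

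Most of the work is to show that these sums are distinct for almost every linear image of a polyhedral cone. We shear the cone along an edge until it becomes a product, and compare the small shifts of its exponents. Proving generic spectral properties along a degenerating analytic family is the strategy of Hillairet and Judge \cite{HJ09}, who studied simplicity for Euclidean, spherical and hyperbolic polygons. The description of eigenvalue shifts by a capacity form follows \cite{AFHL19,ALM22}; see \cite{FRS26} for a fractional version. We prove the form of it that we need.

\para{Organization of the paper} In Section~\ref{sec:forward} we represent the DN kernels by bilinear forms and expand the Poisson kernel at a vertex. Section~\ref{sec:cones} is devoted to the exponents of generic polyhedral cones. Section~\ref{sec:proofs} completes the proofs of the results stated above.

\section{The forward problem}\label{sec:forward}

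We treat both equations together and refer to \eqref{eq:local} as the case $s=1$. Let $\Omega$ be a convex polytope with a vertex at the origin and tangent cone $C$ there. Choose $\rho>0$ so that $\Omega\cap B_\rho=C\cap B_\rho$ and the coefficients under consideration are trivial in $B_\rho$. Let $\cG_0$ be the inverse of $(-\Delta)^s$ on $\widetilde H^s(\Omega)$, the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Since $\Omega$ is Lipschitz, this space consists of the functions in $H^s(\R^n)$ that vanish almost everywhere outside $\Omega$.

\subsection{The kernel of the DN map}\label{sec:kernel}

In each case we construct an open set $D\subset\Omega\setminus B_\rho$, a closed subspace $\cH\subset L^2(D)$, a real analytic map $x\mapsto P_x\in\cH$, and a bounded symmetric bilinear form $\beta$ on $\cH$ such that
\begin{equation}\label{eq:kernel}
K(x,z)=\beta(P_x,P_z).
\end{equation}
Only $\beta$ depends on the coefficients.

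First let $s<1$. Put $D=\Omega\setminus\overline{B_\rho}$ and $\cH=L^2(D)$. For $x\in\Omega_e$, let $P_x=\cG_0(C_{n,s}|x-\cdot\,|^{-n-2s})$, where $C_{n,s}$ is the constant in the singular integral for $(-\Delta)^s$. This is the interior solution for the exterior value $\delta_x$ in \cite[Section~2]{HL26}, and it is real analytic in $x$. By the symmetry of $\cG_0$,
\begin{equation}\label{eq:poisson-frac}
\int_\Omega P_xh=-(-\Delta)^s(\cG_0h)(x),\qquad h\in L^2(\Omega).
\end{equation}
Let $\cG_q$ be the inverse of $(-\Delta)^s+q$ on $\widetilde H^s(\Omega)$, and set $T_q=q-q\cG_qq$. This operator is bounded and symmetric on $L^2(\Omega)$. The resolvent identity gives
\begin{equation}\label{eq:resolvent}
\cG_qq=\cG_0T_q,\qquad \cG_q=\cG_0-\cG_0T_q\cG_0.
\end{equation}
For $f\in C_c^\infty(\Omega_e)$, the solution of \eqref{eq:main} with zero potential is $f+v$, where $v=\int f(z)P_z\,dz$. With potential $q$ it is $f+v-\cG_q(qv)$. By \eqref{eq:poisson-frac} and \eqref{eq:resolvent}, $(\Lambda_q-\Lambda_0)f(x)=\int_\Omega P_x\,T_qv$. Since $q=0$ outside $D$, \eqref{eq:kernel} holds with $\beta(u,v)=\int_D(T_qu)v$.

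Now let $s=1$. Choose a convex open set $D\Subset\Omega$ containing the supports of $\gamma-\Id$ and $q$, and decrease $\rho$ so that $D\cap B_\rho=\emptyset$. Let $\cH$ consist of the harmonic functions in $L^2(D)$, and put
\[
a(u,v)=\int_D(\gamma-\Id)\nabla u\cdot\nabla v+quv.
\]
For $u\in\cH$, let $z_u\in H_0^1(\Omega)$ solve $\int_\Omega\nabla z_u\cdot\nabla\varphi+a(z_u,\varphi)=a(u,\varphi)$ for all $\varphi\in H_0^1(\Omega)$. Set $\beta(u,v)=a(u-z_u,v)$. This form is bounded by interior estimates for harmonic functions. It is symmetric because $a(z_u,v)=\int_\Omega\nabla z_u\cdot\nabla z_v+a(z_u,z_v)$. If $u,v\in H^1(\Omega)$ are harmonic, then $u-z_u$ solves \eqref{eq:local} and $\int_\Omega\nabla z_u\cdot\nabla v=0$. Hence
\begin{equation}\label{eq:DN-local}
\big\langle(\Lambda_{\gamma,q}-\Lambda_{\Id,0})u|_{\p\Omega},v|_{\p\Omega}\big\rangle=\beta(u,v).
\end{equation}
For $h\in L^2(D)$, the function $\cG_0h$ extends harmonically across each facet $F$ by odd reflection. With $\nu$ the inner normal, the identity
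\begin{equation}\label{eq:poisson-local}
\int_DP_xh=\p_\nu(\cG_0h)(x),\qquad x\in F,
\end{equation}
therefore defines a real analytic map $x\mapsto P_x\in L^2(D)$. By Green's formula, the harmonic function with boundary value $f\in C_c^\infty(F)$ equals $\int_Ff(x)P_x\,dS$ on $D$. Thus $P_x\in\cH$, and \eqref{eq:DN-local} gives \eqref{eq:kernel}.

\subsection{The exponents of a cone}

If $s<1$, let $\X=\{(x,y):x\in\R^n,\ y>0\}$ and $w=y^{1-2s}$, and let $\Tr$ be the trace on $y=0$. If $s=1$, let $\X=\R^n$, $w=1$ and $\Tr U=U$. In both cases put
\[
N=n+2-2s,\qquad S=\{Z\in\X:|Z|=1\},\qquad \X_r=\{Z\in\X:|Z|<r\}.
\]
With $d\sigma=w\,dS$, polar coordinates give $w\,dZ=r^{N-1}dr\,d\sigma$.

We use the following results for $s<1$.
\begin{enumerate}[\rm(a)]
\item\label{it:CS} Each $u\in H^s(\R^n)$ has the extension $U=c_{n,s}y^{2s}(|x|^2+y^2)^{-n/2-s}*u$. It satisfies $\Tr U=u$ and $\int_\X w\nabla U\cdot\nabla\Psi=\kappa_s\langle(-\Delta)^su,\Tr\Psi\rangle$ for all $\Psi$ of finite energy, with a constant $\kappa_s>0$ \cite{CS07}.
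\item\label{it:cauchy} A finite energy solution of $\dv(w\nabla U)=0$ in a half-ball vanishes identically if $\Tr U$ and $\lim_{y\to0}w\,\p_yU$ vanish on the flat boundary \cite[Proposition~2.2]{Rul15}.
\item\label{it:GSU} If $u\in H^s(\R^n)$ and $u=(-\Delta)^su=0$ in a nonempty open set, then $u=0$ \cite[Theorem~1.2]{GSU20}.
\end{enumerate}

For an open convex cone $C\ne\R^n$, let
\[
\cE(C)=\{\phi\in H^1(S,\sigma):\Tr\phi=0\text{ a.e. outside }C\},\qquad Q(\phi)=\int_S|\nabla_S\phi|^2\,d\sigma.
\]
The trace is bounded into $L^2$ and the embedding $H^1(S,\sigma)\subset L^2(S,\sigma)$ is compact; see \cite{FF14,DFV24} for $s<1$. Hence $\cE(C)$ is a Hilbert space with inner product $Q$. It has an orthogonal basis of eigenfunctions $\phi_k$, normalized in $L^2(S,\sigma)$, with eigenvalues
\[
\mu_k=\lambda_k(\lambda_k+N-2)>0,\qquad 0<\lambda_1\leq\lambda_2\leq\cdots\to\infty.
\]
We call $\lambda_k=\lambda_k(C)$ the \emph{exponents} of $C$. The function $r^{\lambda_k}\phi_k(\theta)$ is a homogeneous solution: it is harmonic in $C$ if $s=1$, and for $s<1$ it solves $\dv(w\nabla U)=0$ with zero conormal derivative on $C$. By \ref{it:cauchy}, its trace is not zero.

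The exponents are invariant under $O(n)$ and do not increase when $C$ is enlarged. For the half-space $\{x_1>0\}$, a positive homogeneous solution is $(x_1+(x_1^2+y^2)^{1/2})^s$ if $s<1$, and $x_1$ if $s=1$. Its first exponent is thus $s$. Since $C$ lies in a half-space,
\begin{equation}\label{eq:lower}
\lambda_1(C)\geq s.
\end{equation}

We consider two properties of $C$:
\begin{align}
&\lambda_k-\lambda_l\notin\Z\quad\text{for }k\ne l,\tag{I}\label{eq:I}\\
&\lambda_k+\lambda_l=\lambda_{k'}+\lambda_{l'}\ \Longrightarrow\ \{k,l\}=\{k',l'\}.\tag{S}\label{eq:S}
\end{align}
Condition \eqref{eq:S} says that the exponents form a Sidon sequence. Each of the two conditions implies that the exponents are simple.

\subsection{The Poisson kernel near the vertex}

If $s<1$, let $\Sigma$ be the set of unit vectors outside $\overline C$, and put $\cN U=\kappa_s^{-1}\lim_{y\to0}w\,\p_yU$ and $\varkappa=2s$. If $s=1$, let $\Sigma$ be the set of unit vectors in the facets of $C$, and put $\cN U=\p_\nu U$ and $\varkappa=1$. In both cases $\cN(U(r\,\cdot))(\omega)=r^\varkappa\cN U(r\omega)$.

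\begin{lemma}\label{lem:flux}
Let $V\in H^1(\X_2,w)$ satisfy $\Tr V=0$ outside $C$. Suppose that $\dv(w\nabla V)=0$ in $\X_2$ if $s<1$, or in $\X_2\cap C$ if $s=1$. Then $\cN V$ is real analytic on $\Sigma$, and $|\cN V(\omega)|\leq c_\omega\|V\|_{H^1(\X_2,w)}$ for $\omega\in\Sigma$.
\end{lemma}

\begin{proof}
For $s=1$ this follows by odd reflection. Let $s<1$. Choose a smooth cutoff $\eta$ that equals one near $(\omega,0)$, is independent of $y$ for small $y$, and is supported in a small ball about $(\omega,0)$ missing $\overline C\times\{0\}$. Then $\eta V$ has zero trace, and $\dv(w\nabla(\eta V))=wf$ with
\[
f=2\nabla\eta\cdot\nabla V+w^{-1}\dv(w\nabla\eta)V.
\]
The function $f$ vanishes near $(\omega,0)$, and $\|f\|_{L^2(w)}\leq c\|V\|_{H^1(\X_2,w)}$. Pair the equation with the extension of a test function supported near $\omega$. By \ref{it:CS}, the term containing both gradients vanishes. For $x$ near $\omega$ we obtain
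\[
\kappa_s\cN V(x)=-c_{n,s}\int_\X\frac{y^{2s}f(z,y)}{(|x-z|^2+y^2)^{n/2+s}}\,w\,dz\,dy.
\]
The kernel is bounded and real analytic in $x$, uniformly on the support of $f$. Both assertions follow.
\end{proof}

Define $b_k=\cN(r^{\lambda_k}\phi_k)$ on $\Sigma$. If $b_k$ vanished on an open subset of $\Sigma$, then $r^{\lambda_k}\phi_k$ would have zero Cauchy data on an open set, by homogeneity. This is impossible by \ref{it:cauchy}, or by Holmgren's theorem if $s=1$. Since $b_k$ is real analytic, almost every $\omega\in\Sigma$ satisfies
\begin{equation}\label{eq:direction}
b_k(\omega)\ne0\quad\text{for all }k.
\end{equation}
This condition involves only $C$ and $s$.

\begin{lemma}[Expansion]\label{lem:expansion}
There are functions $\psi_k\in L^2(D)$ such that, for all $\omega\in\Sigma$ and $m\geq1$,
\begin{equation}\label{eq:expansion}
r^\varkappa P_{r\omega}=\sum_{k<m}b_k(\omega)r^{\lambda_k}\psi_k+O(r^{\lambda_m})\quad\text{in }L^2(D)\text{ as }r\to0.
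\end{equation}
If $h\in L^2(D)$ is orthogonal to every $\psi_k$, then $\cG_0h=0$ in $B_\rho$. If in addition $s<1$, then $h=0$.
\end{lemma}

\begin{proof}
Let $h\in L^2(D)$. Let $U$ be the extension of $\cG_0h$ if $s<1$, and $U=\cG_0h$ if $s=1$. Then $\int_\X w|\nabla U|^2\leq c\|h\|_{L^2}^2$, and $U(r\,\cdot)\in\cE(C)$ for almost every $r<\rho$. Put $U_k(r)=\int_SU(r\theta)\phi_k(\theta)\,d\sigma$. For $\chi\in C_c^\infty(0,\rho)$, the trace of $\chi(r)\phi_k(\theta)$ lies in $\widetilde H^s(\Omega)$ and vanishes on $D$. Testing the equation with this function gives
\[
U_k''+(N-1)r^{-1}U_k'-\mu_kr^{-2}U_k=0,\qquad0<r<\rho.
\]
The solution $r^{2-N-\lambda_k}$ has infinite energy, so $U_k=c_k(h)r^{\lambda_k}$. By orthogonality,
\begin{equation}\label{eq:energy}
\int_{\X_\rho}w|\nabla U|^2=\sum_k\lambda_kc_k(h)^2\rho^{2\lambda_k+N-2}\leq c\|h\|_{L^2}^2.
\end{equation}
Thus $c_k(h)=\int_D\psi_kh$ for some $\psi_k\in L^2(D)$.

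Let $V=U-\sum_{k<m}c_k(h)r^{\lambda_k}\phi_k$. By \eqref{eq:energy} and the coercivity of $Q$, we have $\|V(r\,\cdot)\|_{H^1(\X_2,w)}\leq cr^{\lambda_m}\|h\|_{L^2}$ for $r<\rho/2$. Lemma~\ref{lem:flux} yields
\[
\Big|r^\varkappa\cN U(r\omega)-\sum_{k<m}b_k(\omega)r^{\lambda_k}c_k(h)\Big|\leq cr^{\lambda_m}\|h\|_{L^2}.
\]
By \eqref{eq:poisson-frac} and \eqref{eq:poisson-local}, $\cN U(r\omega)=\int_DP_{r\omega}h$. This proves \eqref{eq:expansion}.

If all $c_k(h)$ vanish, then $U=0$ in $\X_\rho$, so $\cG_0h=0$ in $B_\rho$. Also $(-\Delta)^s\cG_0h=h=0$ in $\Omega\cap B_\rho$. For $s<1$, \ref{it:GSU} gives $\cG_0h=0$, and hence $h=0$.
\end{proof}

\begin{proposition}\label{prop:diagonal}
Suppose that $C$ satisfies \eqref{eq:S} and that $\omega$ satisfies \eqref{eq:direction}. Then all $\psi_k$ belong to $\cH$. If $\beta$ is a bounded symmetric bilinear form on $\cH$ and $\beta(P_{r\omega},P_{r\omega})=0$ for all small $r>0$, then $\beta(\psi_k,\psi_l)=0$ for all $k,l$.
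\end{proposition}

\begin{proof}
The exponents are simple and $\cH$ is closed, so \eqref{eq:expansion} and \eqref{eq:direction} give $\psi_k\in\cH$ by induction on $k$.

Suppose that some $\beta(\psi_k,\psi_l)$ is nonzero, and choose such a pair with $\lambda_k+\lambda_l$ minimal. By \eqref{eq:S}, the pair is unique up to order. Insert \eqref{eq:expansion} with $\lambda_m>\lambda_k+\lambda_l$ in both arguments of $\beta$. By symmetry,
\[
\lim_{r\to0}r^{2\varkappa-\lambda_k-\lambda_l}\beta(P_{r\omega},P_{r\omega})=(2-\delta_{kl})\,b_k(\omega)b_l(\omega)\beta(\psi_k,\psi_l)\ne0,
\]
a contradiction.
\end{proof}

\section{The exponents of generic polyhedral cones}\label{sec:cones}

A \emph{pointed polyhedral cone} is a nonempty set $\{x:\ell_1(x)>0,\dots,\ell_m(x)>0\}$, where the linear forms $\ell_j$ span the dual of $\R^n$. The tangent cone at a vertex of a convex polytope has this form.

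\begin{theorem}\label{thm:cones}
Let $0<s\leq1$ and $n\geq2$, and let $C\subset\R^n$ be a pointed polyhedral cone. For almost every $A\in GL_n(\R)$, the cone $AC$ satisfies \eqref{eq:I}. If $n\geq3$, it also satisfies \eqref{eq:S}.
\end{theorem}

The proof is by induction on $n$. Until its final step we assume that $n\geq3$, or that $n=2$ and $s<1$.

\subsection{Shearing a cone along an edge}

Choose orthonormal coordinates $x=(x',x_n)$ such that $e_n$ spans an edge of $\overline C$. The forms $\ell_j$ that vanish at $e_n$ define a pointed polyhedral cone $C'\subset\R^{n-1}$, and the others are positive at $e_n$. Hence
\[
C=\{x:x'\in C',\ x_n>\ell(x')\},
\]
where $\ell$ is a maximum of finitely many linear forms. Fix a linear form $L$ that is positive on $\overline{C'}\setminus\{0\}$, and set
\[
C_t=\{x:x'\in C',\ x_n>\ell(x')-tL(x')\},\quad t\in\R,\qquad C_\infty=C'\times\R.
\]
Thus $C_t$ is the image of $C$ under the shear $x\mapsto(x',x_n-tL(x'))$, and $C_t$ increases to $C_\infty$.

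Write $Z=(Z',x_n)$ for points of $\X$, and let $S_\eps=\{Z\in S:x_n<0,\ |Z'|<\eps\}$ be a small cap about $-e_n$. Since $L(x')$ is comparable to $|x'|$ on $C'$, there are $c_1,c_2>0$ such that, for large $t$ and on the unit sphere of $\R^n$,
\begin{equation}\label{eq:caps}
C_t\text{ does not meet }\overline{S_{c_1/t}},\qquad C_\infty\setminus C_t\subset\overline{S_{c_2/t}}.
\end{equation}

From now on we assume that the exponents $\nu_1<\nu_2<\cdots$ of $C'$ are simple. Let $\Phi_i(Z')$ be the corresponding normalized homogeneous solutions. For $i\geq1$ and $k\geq0$, put
\begin{equation}\label{eq:pd}
p_i=2\nu_i+N-3,\qquad d_{i,k}=\binom{p_i+k}{k}.
\end{equation}
By \eqref{eq:lower}, $p_i\geq n-1$. The first and second differences of $d_{i,k}$ in $k$ are $\binom{p_i+k}{k+1}$ and $\binom{p_i+k}{k+2}$. Therefore
\begin{equation}\label{eq:convex}
k\mapsto d_{i,k}\text{ is strictly increasing, and strictly convex if }n\geq3.
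\end{equation}

Let $g_{i,k}$ be the orthonormal polynomial of degree $k$ on $(-1,1)$ for the weight $(1-\tau^2)^{p_i/2}$. It is a multiple of the Gegenbauer polynomial $C_k^\alpha$ with $2\alpha=p_i+1$. We have $|C_k^\alpha(-1)|=d_{i,k}$, and the squared norm of $C_k^\alpha$ is $d_{i,k}/(k+\alpha)$ times a constant depending only on $\alpha$. Hence, with $a_i>0$ independent of $k$,
\begin{equation}\label{eq:gegenbauer}
g_{i,k}(-1)^2=a_i(2k+p_i+1)\,d_{i,k}.
\end{equation}

Write $\cE=\cE(C_\infty)$ and $\cE_t=\cE(C_t)$.

\begin{lemma}\label{lem:product}
The union of the spaces $\cE_t$ is dense in $\cE$. The functions
\[
\phi_{i,k}(Z)=\Phi_i(Z')g_{i,k}(x_n),\qquad Z\in S,
\]
form a complete orthonormal system of eigenfunctions of $C_\infty$, with exponents $\nu_i+k$.
\end{lemma}

\begin{proof}
Write $x_n=\cos\vartheta$ and $Z'=\theta'\sin\vartheta$, with $\theta'$ in the sphere $S'$ associated with $C'$. Then
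\[
d\sigma=\sin^{N-2}\vartheta\,d\vartheta\,d\sigma',\qquad|\nabla_S\phi|^2=|\p_\vartheta\phi|^2+\sin^{-2}\vartheta\,|\nabla_{S'}\phi|^2.
\]
If $\phi\in\cE$, then $\phi(\vartheta,\cdot)\in\cE(C')$ for almost every $\vartheta$. This gives the Hardy inequality $\int_S|Z'|^{-2}\phi^2\,d\sigma\leq cQ(\phi)$. Cutting off at distance $\eps\to0$ from $\pm e_n$ shows that the functions vanishing near these two points are dense in $\cE$. By \eqref{eq:caps}, each such function lies in $\cE_t$ for large $t$.

Since $p_i>0$, the functions $\phi_{i,k}$ belong to $\cE$. By Gegenbauer's equation they satisfy the eigenvalue equation with exponent $\nu_i+k$ against test functions vanishing near $\pm e_n$, and hence against all of $\cE$. Orthonormality and completeness follow from those of the $\Phi_i$ on $S'$ and of the $g_{i,k}$ for each $i$.
\end{proof}

\subsection{The shifts of the exponents}

Let $\Pi_t$ be the $Q$-orthogonal projection of $\cE$ onto the orthogonal complement of $\cE_t$. Thus $Q(\Pi_t\phi)=\min_{v\in\cE_t}Q(\phi-v)$. By Lemma~\ref{lem:product}, $\Pi_t\to0$ strongly as $t\to\infty$.

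\begin{lemma}\label{lem:shift}
As $t\to\infty$, the eigenvalues of $C_t$ converge, with multiplicity, to those of $C_\infty$. Let $\mu$ be an eigenvalue of $C_\infty$ with eigenspace $Y$. Let $\tau_1(t)\geq\dots\geq\tau_m(t)$ be the eigenvalues of the form $\phi\mapsto Q(\Pi_t\phi)$ on $Y$ relative to the $L^2$ norm. Then the eigenvalues of $C_t$ that converge to $\mu$ are $\mu+(1+o(1))\tau_j(t)$, $1\leq j\leq m$.
\end{lemma}

\begin{proof}
Let $J:\cE\to L^2(S,\sigma)$ be the inclusion, $R=JJ^*$ and $W=J\Pi_tJ^*\geq0$. The nonzero eigenvalues of $R$ and of $R-W$ are the reciprocals of the eigenvalues of $C_\infty$ and of $C_t$. Since $J^*$ is compact, $\eta=\|W\|^{1/2}$ tends to zero. This proves the first assertion.

Let $E$ be the $L^2$ projection onto $Y$ and $E'=1-E$. The Cauchy--Schwarz inequality for the nonnegative operator $W$ gives
\[
(1-\eta)EWE-\eta^{-1}E'WE'\leq W\leq(1+\eta)EWE+(1+\eta^{-1})E'WE'.
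\]
The terms containing $E'$ have norm $O(\eta)$. Thus $R-W$ lies between two operators that commute with $E$ and whose spectra on $Y^\perp$ stay away from $\mu^{-1}$. For $\phi\in Y$ we have $J^*\phi=\mu^{-1}\phi$, so $\langle W\phi,\phi\rangle=\mu^{-2}Q(\Pi_t\phi)$. By the min-max principle, the eigenvalues of $R-W$ near $\mu^{-1}$ are $\mu^{-1}-(1+O(\eta))\mu^{-2}\tau_j(t)$. Taking reciprocals completes the proof.
\end{proof}

We regard $\Phi_i$ as an element of $\cE$; it is a multiple of $\phi_{i,0}$. Define
\[
M_{ij}(t)=t^{(p_i+p_j)/2}Q(\Pi_t\Phi_i,\Pi_t\Phi_j).
\]

\begin{lemma}\label{lem:gram}
For each finite index set $\mathcal I$, the matrix $(M_{ij}(t))_{i,j\in\mathcal I}$ is bounded and uniformly positive definite for large $t$. Moreover,
\begin{equation}\label{eq:replace}
Q\big(\Pi_t(\phi_{i,k}-g_{i,k}(-1)\Phi_i)\big)=O(t^{-p_i-4}).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\zeta_t$ equal to one on $S_{c_2/t}$, supported in $S_{2c_2/t}$, and with $|\nabla\zeta_t|\leq ct$. By \eqref{eq:caps}, $(1-\zeta_t)\phi\in\cE_t$ for every $\phi\in\cE$, so $Q(\Pi_t\phi)\leq Q(\zeta_t\phi)$. In the coordinates $Z'$, the metric and the measure on these caps are uniformly comparable to the Euclidean metric and to $w\,dZ'$. By homogeneity,
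\[
\int_{|Z'|<2c_2/t}\big(|\nabla\Phi_i|^2+t^2\Phi_i^2\big)w\,dZ'=ct^{-p_i}.
\]
Hence $Q(\Pi_t\Phi_i)=O(t^{-p_i})$, and $M_{ij}$ is bounded. On the support of $\zeta_t$, the function $g_{i,k}(x_n)-g_{i,k}(-1)$ is $O(t^{-2})$ and its gradient is $O(t^{-1})$. This gives \eqref{eq:replace}.

For the lower bound, let $v\in\cE_t$ and $f=\sum_{i\in\mathcal I}\xi_it^{p_i/2}\Phi_i-v$. View $f$ on $S_{c_1/t}$ as a function of $Z'$, and put $\tilde f(Z')=t^{-(N-3)/2}f(Z'/t)$ for $|Z'|<c_1$. Scaling gives
\[
Q(f)\geq c\int_{|Z'|<c_1}w|\nabla\tilde f|^2\,dZ'.
\]
By \eqref{eq:caps}, $v$ has zero trace on this cap. So \eqref{eq:pd} gives $\Tr\tilde f=\sum\xi_i\Tr\Phi_i$ on $\{|x'|<c_1\}$. This trace vanishes outside $C'$, a fixed set of positive measure. The Poincar\'e and trace inequalities now yield
\[
Q(f)\geq c\,\Big\|\sum\xi_i\Tr\Phi_i\Big\|_{L^2(|x'|<c_1)}^2\geq c'\sum\xi_i^2.
\]
The last step holds because the traces are nonzero and homogeneous of different degrees. Minimizing over $v$ proves the lemma.
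\end{proof}

\begin{proposition}\label{prop:asymptotics}
There are functions $\eps_i(t)$, comparable to $t^{-p_i}$ for large $t$ and independent of $k$, with the following property. The exponents of $C_t$ that converge to an exponent $\lambda$ of $C_\infty$ are
\begin{equation}\label{eq:asymptotics}
\lambda_{i,k}(t)=\nu_i+k+(d_{i,k}+o(1))\,\eps_i(t),
\end{equation}
one for each pair $(i,k)$ with $\nu_i+k=\lambda$.
\end{proposition}

\begin{proof}
Let $(i_1,k_1),\dots,(i_m,k_m)$ be these pairs, with $i_1<\dots<i_m$. By \eqref{eq:replace}, the form $Q(\Pi_t\phi)$ has the matrix
\[
\mathsf D\big(M(t)+O(t^{-2})\big)\mathsf D
\]
in the orthonormal basis $\phi_{i_j,k_j}$. Here $M(t)$ is restricted to the indices $i_1,\dots,i_m$, and $\mathsf D$ is diagonal with entries $\mathsf D_j=g_{i_j,k_j}(-1)t^{-p_{i_j}/2}$. Note that $\mathsf D_{j+1}/\mathsf D_j\to0$.

Let $\Delta_j(t)$ be the leading $j\times j$ minor of $M(t)$, with $\Delta_0=1$. By Lemma~\ref{lem:gram}, it is bounded above and below by positive constants. The product $\tau_1\cdots\tau_j$ is the norm of the $j$th exterior power of the displayed matrix. In that exterior power, the entry indexed by $\{1,\dots,j\}$ in both row and column is $(1+o(1))\mathsf D_1^2\cdots\mathsf D_j^2\Delta_j$, and all other entries are of smaller order. Therefore
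\[
\tau_j(t)=(1+o(1))\,\mathsf D_j^2\,\Delta_j/\Delta_{j-1}.
\]

Write $(i,k)=(i_j,k_j)$. The indices $i_1,\dots,i_j$ are exactly those $i'\leq i$ with $\nu_i-\nu_{i'}\in\Z$. Thus $\Delta_j/\Delta_{j-1}$ depends on $i$ but not on $k$, and we set $\eps_i(t)=a_it^{-p_i}\Delta_j/\Delta_{j-1}$. By \eqref{eq:gegenbauer},
\[
\tau_j(t)=(1+o(1))(2k+p_i+1)\,d_{i,k}\,\eps_i(t).
\]
The derivative of $\lambda(\lambda+N-2)$ at $\lambda=\nu_i+k$ is $2k+p_i+1$. So Lemma~\ref{lem:shift} gives \eqref{eq:asymptotics}.
\end{proof}

\subsection{Excluding relations between the exponents}

\begin{lemma}\label{lem:branches}
The exponents of $C_t$, $t\in\R$, are listed with multiplicity by a sequence of real analytic functions of $t$. For large $t$, each of them coincides with one $\lambda_{i,k}(t)$, and different members of the sequence have different labels $(i,k)$.
\end{lemma}

\begin{proof}
Let $A_t$ be the shear taking $C$ to $C_t$, extended to $\X$ by leaving $y$ fixed. Put $\Theta_t(\theta)=A_t\theta/|A_t\theta|$. This is a diffeomorphism of $\overline S$, and $\Theta_t^*\sigma=m_t\sigma$ with $m_t$ smooth and positive on $\overline S$. The map $\phi\mapsto m_t^{1/2}\,\phi\circ\Theta_t$ preserves the $L^2$ norm and takes $\cE_t$ onto $\cE(C)$. It transforms $Q$ into a closed form on the fixed domain $\cE(C)$, whose coefficients are bounded and real analytic in $t$. We obtain a self-adjoint holomorphic family of type (B) with compact resolvent. By the Rellich--Kato theorem \cite[Chapter~VII, \S\S3.5 and~4.8]{Kat95}, its eigenvalues are listed with multiplicity by real analytic functions on $\R$. The same is then true of the exponents.

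Let $\lambda(t)$ be one of these functions. The sets $\{t:\lambda(t)=\lambda_k(C_t)\}$, $k\geq1$, cover $\R$, so all but countably many $t$ are nonisolated points of one of them. At such a point $\lambda'(t)\leq0$, because $\lambda_k(C_t)$ is nonincreasing. Hence $\lambda$ is nonincreasing, and in particular bounded as $t\to\infty$. For large $t$ it therefore takes its value among finitely many of the $\lambda_{i,k}(t)$. These are continuous and, by \eqref{eq:asymptotics}, pairwise distinct for large $t$. Both remaining assertions follow.
\end{proof}

\begin{proposition}\label{prop:step}
If the exponents of $C'$ are simple, then $C_t$ satisfies \eqref{eq:I} for all but countably many $t$. If $n\geq3$ and $C'$ satisfies \eqref{eq:I}, then $C_t$ also satisfies \eqref{eq:S} for all but countably many $t$.
\end{proposition}

\begin{proof}
There are countably many relations to exclude. By Lemma~\ref{lem:branches}, each is a real analytic equation in $t$. It is enough to show that none holds identically, and for this we let $t\to\infty$. Note that $\eps_j/\eps_i\to0$ if $j>i$.

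Suppose that $\lambda_{i,k}-\lambda_{j,l}$ is constant. Subtracting the limits in \eqref{eq:asymptotics} gives $(d_{i,k}+o(1))\eps_i=(d_{j,l}+o(1))\eps_j$. This forces $i=j$, and then $k=l$ by \eqref{eq:convex}. This proves the first assertion.

Now let $n\geq3$, let $C'$ satisfy \eqref{eq:I}, and suppose that
\[
\lambda_{i_1,k_1}+\lambda_{i_2,k_2}\equiv\lambda_{i_3,k_3}+\lambda_{i_4,k_4}.
\]
The limit of this identity is
\begin{equation}\label{eq:limit}
\nu_{i_1}+\nu_{i_2}+k_1+k_2=\nu_{i_3}+\nu_{i_4}+k_3+k_4.
\end{equation}
Let $i$ be the smallest of $i_1,\dots,i_4$. Subtract \eqref{eq:limit}, divide by $\eps_i$, and let $t\to\infty$. We find
\begin{equation}\label{eq:next}
\sum_{j\in\{1,2\},\ i_j=i}d_{i,k_j}=\sum_{j\in\{3,4\},\ i_j=i}d_{i,k_j}.
\end{equation}
All terms are positive, so $i$ occurs on both sides, say $i_1=i_3=i$. Then \eqref{eq:limit} gives $\nu_{i_2}-\nu_{i_4}\in\Z$. By \eqref{eq:I} for $C'$ we have $i_2=i_4$, and hence $k_1+k_2=k_3+k_4$.

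If $i_2\neq i$, then \eqref{eq:next} reads $d_{i,k_1}=d_{i,k_3}$. So $k_1=k_3$ and $k_2=k_4$. If $i_2=i$, then $d_{i,k_1}+d_{i,k_2}=d_{i,k_3}+d_{i,k_4}$, and strict convexity gives $\{k_1,k_2\}=\{k_3,k_4\}$. In either case the two unordered pairs of labels agree, so the relation is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
If $s=1$ and $n=2$, a sector of opening $\vartheta$ has exponents $k\pi/\vartheta$, $k\geq1$. So \eqref{eq:I} holds when $\pi/\vartheta$ is irrational, which is the case for almost every $A$.

In the other cases choose coordinates as above. If $n=2$ and $s<1$, then $C'$ is a half-line. Its exponents come from a Sturm--Liouville problem on $(0,\pi)$ with separated boundary conditions and weight $\sin^{1-2s}\vartheta$. The weight and its reciprocal are integrable, so the problem is regular and the exponents are simple. If $n\geq3$, then by induction $A'C'$ satisfies \eqref{eq:I} for almost every $A'\in GL_{n-1}(\R)$.

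Let $\mathcal B$ be the set of $A$ for which the conclusion fails. It is a Borel set, since the exponents of $AC$ depend continuously on $A$ by the min-max principle. It is invariant under left multiplication by $O(n)$. Let $G$ be the group of maps
\[
(x',x_n)\mapsto(A'x',\,v(x')+cx_n),
\]
where $A'\in GL_{n-1}(\R)$, $v$ is a linear form, and $c>0$. Multiplication $O(n)\times G\to GL_n(\R)$ is a surjective submersion, so it suffices to show that $\mathcal B\cap G$ is null in $G$.

Fix $c$, $v$, and an $A'$ outside the exceptional null set. As $v$ is replaced by $v-tL$, the image of $C$ runs through a sheared family with base $A'C'$ and linear form $L\circ(A')^{-1}$. By Proposition~\ref{prop:step}, this line in $G$ meets $\mathcal B$ in a countable set. Fubini's theorem completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $C$ be the tangent cone of $\Omega=A\Omega_0$ at the origin. For the two theorems we take any $A$ for which $C$ satisfies \eqref{eq:S}, and any $\omega\in\Sigma$ that satisfies \eqref{eq:direction}. By Theorem~\ref{thm:cones}, this allows almost every $A$ and then almost every $\omega$. Given two sets of coefficients, we use the same $\rho$ and $D$ for both. We write $\beta=\beta_1-\beta_2$ for the difference of the forms in \eqref{eq:kernel}.

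\begin{proof}[Proof of Theorem~\ref{thm:frac}]
The function $r\mapsto\beta(P_{r\omega},P_{r\omega})$ is real analytic on $(0,\infty)$ and vanishes on $I$, so it vanishes identically. Proposition~\ref{prop:diagonal} gives $\beta(\psi_k,\psi_l)=0$ for all $k,l$. By the last assertion of Lemma~\ref{lem:expansion}, the $\psi_k$ span a dense subspace of $L^2(D)$. Hence $\beta=0$, that is, $T_{q_1}=T_{q_2}$.

By \eqref{eq:resolvent}, $\cG_{q_1}=\cG_{q_2}$ on $L^2(\Omega)$. Let $\varphi\in C_c^\infty(\Omega)$ and $h=((-\Delta)^s+q_1)\varphi|_\Omega$. Then $\varphi=\cG_{q_1}h=\cG_{q_2}h$, so $(q_1-q_2)\varphi=0$. Thus $q_1=q_2$.
\end{proof}

This proof uses the shape of $\Omega$ only near the vertex. It applies to every bounded Lipschitz open set that coincides near the origin with a cone satisfying \eqref{eq:S}, provided that the ray stays in $\Omega_e$ from the vertex to the observation segment. For example, one may add a small generic simplex to an arbitrary Lipschitz domain as a separate component with zero potential. The backscatter data then determine every bounded potential on the original domain for which \eqref{eq:ev} holds on the enlarged set.

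\begin{proof}[Proof of Theorem~\ref{thm:local}]
Since $F$ is convex, $\{r>0:r\omega\in F\}$ is an interval $(0,r_0)$. By analyticity, $\beta(P_{r\omega},P_{r\omega})=0$ on this interval. Proposition~\ref{prop:diagonal} shows that $\beta$ vanishes on $\cH_0\times\cH_0$, where $\cH_0$ is the closed span of the $\psi_k$.

We claim that $u|_D\in\cH_0$ for every harmonic $u\in H^1(\Omega)$. This is a Runge argument of the type used in \cite{AU04}. Let $h\in L^2(D)$ be orthogonal to $\cH_0$, and put $z=\cG_0h$. By Lemma~\ref{lem:expansion}, $z=0$ in $\Omega\cap B_\rho$. The set $\Omega\setminus\overline D$ is connected and $z$ is harmonic there, so $z$ is supported in $\overline D$. Consequently
\[
\int_Dhu=\int_\Omega\nabla z\cdot\nabla u=0,
\]
which proves the claim.

Now \eqref{eq:DN-local} gives $\Lambda_{\gamma_1,q_1}=\Lambda_{\gamma_2,q_2}$. For $n\geq3$, the DN map of a bounded Lipschitz domain determines a bounded potential \cite{SU87,NSU88} and a positive scalar Lipschitz conductivity \cite{CR16}. This gives (i) and (ii).
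\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
We use the dimension count of \cite{Son02,APSS26}. Let $O\subset V\times V$ be the open set of pairs $\mathbf q=(q_1,q_2)$ such that $q_1\ne q_2$ and zero is a Dirichlet eigenvalue for neither. Let $f(\mathbf q,r)$ be the difference of their backscatter data at $r\omega$. By Section~\ref{sec:kernel}, $f$ is smooth on $O\times I$ and real analytic in $r$. By Theorems~\ref{thm:frac} and~\ref{thm:local}, $f(\mathbf q,\cdot)$ is not identically zero.

If $f(\mathbf q,r_j)=0$ for all $j$, there are therefore integers $m_j\geq0$ such that
\[
\p_r^{m_j}f(\mathbf q,r_j)=0,\qquad\p_r^{m_j+1}f(\mathbf q,r_j)\ne0,\qquad1\leq j\leq2d+1.
\]
For fixed $m_1,\dots,m_{2d+1}$, the implicit function theorem shows that these conditions define a $2d$-dimensional submanifold of $O\times I^{2d+1}$. Its projection to $I^{2d+1}$ is null. There are countably many such submanifolds, and the corollary follows.
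\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:point}]
Take $A$ for which $C$ satisfies \eqref{eq:I}, and $\omega$ satisfying \eqref{eq:direction}. Put $h=(T_{q_1}-T_{q_2})P_{x_0}\in L^2(D)$. By \eqref{eq:kernel} and analyticity, $\int_DhP_{r\omega}=0$ for all $r>0$. The exponents are simple, so \eqref{eq:expansion} shows inductively that $h$ is orthogonal to every $\psi_k$. Lemma~\ref{lem:expansion} gives $h=0$. Hence $(\Lambda_{q_1}f)(x_0)=(\Lambda_{q_2}f)(x_0)$ for all $f\in C_c^\infty(\Omega_e)$. For continuous potentials, and for bounded potentials when $s\geq1/4$, this implies $q_1=q_2$ by \cite[Theorem~1.1]{HL26}.
\end{proof}

\section*{Statements and declarations}

\para{Data availability} This work uses no data.

\end{document}
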